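# Breakdown of Droplet Scaling in Three-Dimensional Minimum Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** System-size excitations of the random Euclidean minimum matching problem are studied analytically. In a three-dimensional cube whose periodic boundary conditions include one reflection, the matchings fall into four topological sectors. We prove that the four sector ground states lie within $\epsilon$ of one another, and differ pairwise by single system-spanning loops, with probability at least $(\pi/12-o(1))\epsilon^3$, as $\epsilon\to0$ and then the side $L\to\infty$. In dimension $d>3$ the coefficient grows at least as $L^{d-3}$. Droplet scaling with a positive exponent would make it vanish. For the ordinary periodic cube we prove an inequality between the size and the energy of winding loops.

---

There are two standard descriptions of the low lying states of a frustrated disordered system. In the mean field picture [1], states that differ on the scale of the whole sample can be nearly degenerate. In the droplet picture [2], the energy of an excitation grows as a power $\theta>0$ of its size, so such near degeneracies become rare in large samples.

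Houdayer and Martin [3] confronted the two pictures in the three-dimensional minimum matching problem (MMP). They enumerated the low lying states of samples with up to 250 points and measured densities of states at zero energy. Small excitations were compatible with $\theta>0$. However, there were also large loops of very low energy, resembling those of the mean field model [4], and these violated the droplet ansatz. Later numerical work treated two dimensions [5], and exact structural results are available for the bipartite problem [6]. We know of no proof that droplet scaling fails in the three-dimensional MMP.

Here we prove such a failure, for all large systems and in every dimension $d\ge3$. The proof has two parts. First, topology guarantees that a single point can always be placed so that four valleys are exactly degenerate. This step is in the spirit of flux-threading arguments for quantum systems [7]. Second, the blossom structure of optimal matchings [8,9] shows that at most two points of a sample can be responsible for such a degeneracy. The first fact produces degenerate samples and the second prevents them from being overcounted. Like the test in [3], the result concerns a density of states at zero energy. Its limits are discussed at the end.

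***The model —*** Let $N$ be even and $L=N^{1/d}$. We place $N$ independent uniform points in a cube of side $L$, whose faces are identified by a group $\Lambda$ of isometries of $\mathbb R^d$. For the *periodic box*, $\Lambda$ is generated by the translations $\tau_1,\dots,\tau_d$ by $L$ along the axes. For the *reflected box*, $\tau_1$ is replaced by
$$\sigma(x_1,x_2,x_3,\dots,x_d)=(x_1+L,\,-x_2,\,x_3,\dots,x_d).$$
Both boxes are flat, have volume $N$ and have no boundary. Every $g\neq1$ in $\Lambda$ moves every point by at least $L$. For $g\in\Lambda$, let $\chi(g)\in\mathbb Z_2^2$ record the parities of the powers of $\tau_2$ and $\tau_3$ in $g$. This is a homomorphism, since $\sigma\tau_2\sigma^{-1}=\tau_2^{-1}$.

Choose a lift $\tilde x\in\mathbb R^d$ of each point $x$. A *bond* between distinct points $x$ and $y$ is the segment from $\tilde x$ to some $g\tilde y$, and its *label* is $\chi(g)$. A *state* is a set of bonds covering each point once, and its energy is their total length. It is convenient to allow every $g$. Lemma 1 will show that the states we use contain only shortest segments, as in the usual model.

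The *sector* $c\in\mathbb Z_2^2$ of a state is the sum of its labels. Changing a lift only renames the sectors. We write $S_c$ for the lowest state in sector $c$, and $E_c$ for its energy.

Almost surely, no two states of the sample, or of any even subset of it, have the same energy. Indeed, two different states give some point $v$ different bonds. As a function of $\tilde v$, their energy difference is $|\tilde v-p|-|\tilde v-q|$ plus a constant, with $p\ne q$. The level sets of this function have measure zero.

***Excitations —*** Two states differ by disjoint alternating loops. If they lie in different sectors, one of these loops has a nonzero total label. That loop winds around the box, so its length is at least $L$. We first check that it does so by many short steps.

Set $h=\ln N$ and $\lambda=h^2+(h+1)^2$. From now on $N$ is large enough that $\lambda<L/2$. Let $G$ be the set of the first $N-1$ points, and let $z$ be the last point. A point of $G$ is *isolated* if no other point of $G$ lies within distance 1. We call $G$ *regular* if every ball of radius $h$ contains at least four isolated points.

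**Lemma 1.** *The probability $\eta_N$ that $G$ is not regular tends to zero. If $G$ is regular then, for every position of $z$, all bonds of the four states $S_c$ have length at most $\lambda$.*

*Proof.* Choose $O(N)$ balls of radius $h/2$ such that every ball of radius $h$ contains one of them. Each chosen ball contains of order $h^d$ disjoint balls of radius 2. For a Poisson process of unit density, each of these small balls independently has a fixed positive probability of containing exactly one point, lying within distance 1 of its center. Such a point is isolated. Conditioning the process to have $N-1$ points multiplies probabilities by $O(\sqrt N)$. Hence $\eta_N\le CN^{3/2}e^{-h^d/C}\to0$, with $C$ depending only on $d$.

Now lift a bond of $S_c$ to a segment $pq$, of length $r$ and midpoint $m$. By regularity, within distance $h$ of $m$ there is a lift $u$ of an isolated point that is neither an endpoint of this bond nor the partner of $z$. Its lifted bond $uv$ has length $\delta\ge1$.

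Replacing $pq,uv$ by $pu,qv$, or by $pv,qu$, preserves the sector. Neither replacement can therefore lower the energy. The parallelogram law gives $|y-p|+|y-q|\le\sqrt{r^2+4|y-m|^2}$ for every $y$. Adding the two optimality inequalities, we obtain
$$2r+2\delta\le\sqrt{r^2+4h^2}+\sqrt{r^2+4(h+\delta)^2}.$$
The right side minus the left side decreases with $\delta$, so the inequality also holds at $\delta=1$. Using $\sqrt{r^2+4t^2}\le r+2t^2/r$, it gives $2\le2\lambda/r$. ∎

For regular $G$, a winding loop between two of the $S_c$ thus has at least $L/\lambda$ bonds, and each bond is the shortest segment between its endpoints.

***Droplets —*** Let $V_\epsilon$ be the event that:

- (a) $\max_cE_c-\min_cE_c\le\epsilon$;
- (b) any two of the four states $S_c$ differ by a single loop, and some point has a different partner in each of the four;
- (c) all bonds of these states have length at most $\lambda$.

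On $V_\epsilon$ the sample has four nearly degenerate valleys, any two of which are separated by a system-size excitation.

Condition (b) matters. If two winding loops were disjoint, the energy of the fourth state could simply be the sum of theirs, and (a) would require only two coincidences. Under (b), each state contains a bond that the other three lack. The three energy differences are then linearly independent functions of the bond lengths, and (a) requires three coincidences.

In the droplet picture, system-size excitations have an energy scale $s_N$ that diverges as a power of the size, and energies divided by $s_N$ have a bounded probability density [2,3]. Applied jointly to these three differences, the ansatz says that
$$\mathrm{Prob}(V_\epsilon)\le C\,(\epsilon/s_N)^3, \tag{1}$$
with $C$ independent of $N$ and $\epsilon$.

To state what actually happens, let $\Gamma(Y)$ be the energy difference between the two lowest sectors of an even point set $Y$. Let $q(\epsilon)$ be the probability that $\Gamma(Y)\le\epsilon$ when $Y$ consists of $N-2$ uniform points in the same box. Since there are no ties, $q(\epsilon)\to0$ as $\epsilon\to0$ at fixed $N$.

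**Theorem 1.** *In the reflected box, for $d\ge3$ and $0<\epsilon\le L$,*
$$\mathrm{Prob}(V_\epsilon)\ \ge\ \frac{\pi}{12}\,L^{d-3}\,\epsilon^3\,\bigl[1-\eta_N-Nq(\epsilon)\bigr]. \tag{2}$$
*In particular,*
$$\liminf_{\epsilon\to0}\ \epsilon^{-3}\,\mathrm{Prob}(V_\epsilon)\ \ge\ \frac{\pi}{12}\,(1-\eta_N)\,L^{d-3}. \tag{3}$$

Comparing (1) with (3) gives $s_N=O(L^{1-d/3})$. In three dimensions, (1) is therefore false for every diverging scale $s_N$. This excludes $\theta>0$ whether size is measured by diameter or by number of bonds. For $d>3$, any scale satisfying (1) must tend to zero.

The next three sections prove the theorem.

***Forced degeneracies —*** Fix $G$ and regard the $E_c$ as functions of the lift $\tilde z$. Each is a minimum of 1-Lipschitz functions, and so is 1-Lipschitz. Replacing $\tilde z$ by $g\tilde z$ changes the label of its bond by $\chi(g)$. Hence
$$E_c(g\tilde z)=E_{c+\chi(g)}(\tilde z). \tag{4}$$
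A *slice* of the box is obtained by fixing the coordinates $x_4,\dots,x_d$. For $d=3$ it is the whole box.

**Lemma 2.** *In the reflected box, for every $G$, every slice contains a position $z^*$ at which the four energies $E_c$ are equal.*

*Proof.* For $\alpha\in\{10,01,11\}$ put
$$f_\alpha=\sum_c(-1)^{\alpha\cdot c}E_c .$$
The four energies are equal exactly when all three $f_\alpha$ vanish. By (4),
$$f_\alpha(g\tilde z)=(-1)^{\alpha\cdot\chi(g)}f_\alpha(\tilde z). \tag{5}$$
Thus $(f_{10},f_{01},f_{11})$ is a continuous section of a real vector bundle of rank three over the slice, which is a closed three-dimensional manifold.

We use a standard fact [10]. When the rank of a bundle equals the dimension of its closed base, all smooth sections transverse to the zero section have the same number of zeros modulo 2. Consider the section
$$\Bigl(\cos\frac{\pi x_2}{L},\ \ \cos\frac{\pi x_3}{L},\ \ \cos\frac{\pi x_1}{L}\,\sin\frac{\pi x_2}{L}\,\sin\frac{\pi x_3}{L}\Bigr).$$
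Under $\tau_2$ its components are multiplied by $(-,+,-)$, and under $\tau_3$ by $(+,-,-)$. Under $\sigma$ they are unchanged, because two factors of the last component change sign. So this section obeys (5).

It has exactly one zero in the slice, at $x_1=x_2=x_3=L/2$, and its Jacobian there is nonzero. A continuous section without zeros could be approximated by a smooth section without zeros, contradicting the parity. ∎

This is the only place where the reflection is needed.

***Blossoms —*** Let $H$ be a finite weighted graph, with parallel edges allowed. Suppose that for each vertex $a$, the graph $H-a$ has a unique perfect matching $M_a$ of minimum weight.

For $a\ne b$, the symmetric difference $M_a\triangle M_b$ is a single path from $a$ to $b$. Indeed, flipping an alternating cycle would change the weights of $M_a$ and $M_b$ by opposite amounts, contradicting uniqueness for one of them.

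Attach a new vertex $z$ to $H$ by four distinct edges $e_1,\dots,e_4$. Their other ends $a_1,\dots,a_4$ need not be distinct. Put $R_i=M_{a_i}+e_i$. We call a vertex *fourfold* if the four matchings $R_i$ cover it with four different edges.

**Lemma 3.** *At most one vertex of $H$ is fourfold.*

Steps 1 and 2 below give a short derivation of the known blossom structure of the $M_a$ [8,9]. Step 3 is the count that we need.

*Proof.* We use induction on the number of vertices. The case of one vertex is trivial.

*Step 1: an odd cycle of weight zero.* Let $\pi(a)$ be the weight of $M_a$. Replace each edge weight $w(uv)$ by
$$w'(uv)=w(uv)+\pi(u)+\pi(v)-\mu,$$
with $\mu$ chosen so that the smallest new weight is zero. For each $a$, this shifts the weights of all perfect matchings of $H-a$ equally, so $M_a$ remains the unique optimum. Moreover, all the $M_a$ now have the same weight
$$W=\sum_u\pi(u)-\mu(|H|-1)/2 .$$

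Take an edge $uv$ with $w'(uv)=0$. With the path $M_u\triangle M_v$, which has even length, it forms an odd cycle $B$. The common part $K=M_u\cap M_v$ is a perfect matching of the vertices outside $B$, and $w'(B)+2w'(K)=2W$.

For $x\in B$, let $P_x$ consist of $K$ together with the cycle edges that match $B-x$. For each edge $xy$ of the cycle,
$$w'(P_x)+w'(P_y)+w'(xy)=w'(B)+2w'(K)=2W .$$
The first two terms on the left are at least $W$, and the third is nonnegative. Hence every edge of the cycle has weight zero, and $M_x=P_x$ for all $x\in B$.

*Step 2: contraction.* Let $a\notin B$. Follow the path $M_a\triangle M_u$ from $a$ until it first meets $B$, at a vertex $y$, and call this part $Q$. Its edges alternate between $K$ and $M_a$. It starts with an edge of $K$, and it ends with an edge of $M_a$ because $K$ does not touch $B$.

Thus $M_y\triangle Q$ is a perfect matching of $H-a$, and $M_a\triangle Q$ is a perfect matching of $H-y$. Their weights sum to $2W$, so both are optimal. In particular $M_a=M_y\triangle Q$. This matching has exactly one edge leaving $B$, at $y$, and it covers $B-y$ by cycle edges.

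Contract $B$ to one vertex $b$ and delete its internal edges, obtaining a smaller graph $H'$ with weights $w'$. Every matching of $H'$ that misses exactly one vertex extends, by cycle edges of weight zero, to such a matching of $H$. The images of the $M_a$ are therefore the unique optimal matchings for $H'$. By induction, $H'$ has at most one fourfold vertex.

*Step 3: counting.* Contraction does not affect whether a vertex outside $B$ is fourfold. Each $R_i$ has exactly one edge leaving $B$, possibly $e_i$. Let $y_i$ be its end in $B$. The rest of $B$ is covered by cycle edges, which are determined by $y_i$.

If $b$ is not fourfold, two of the $R_i$ use the same leaving edge. They then agree at every vertex of $B$, and no vertex of $B$ is fourfold.

It remains to show that $B$ cannot contain two fourfold vertices $x$ and $x'$. Only two cycle edges meet a vertex, so each of $x$ and $x'$ would have to equal at least two of the $y_i$. Say $y_1=y_2=x$ and $y_3=y_4=x'$. Then $R_3$ and $R_4$ use the same cycle edge at $x$, a contradiction. ∎

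***Breakdown of the droplet picture —*** Let $X$ be the sample of $N$ points. Call $z\in X$ a *switch* if both of the following hold:

- the four states $S_c$ have four different bonds at $z$;
- for each $c$, if $za$ is the bond of $S_c$ at $z$, then the rest of $S_c$ is the ground state of $X-z-a$, taken over all sectors.

Suppose that $z$ is a switch. Apply Lemma 3 to the complete graph on $X-z$, weighted by distances in the box. The matchings $R_i$ are then the states $S_c$. So at most one point other than $z$ has four different bonds in these states. Every switch has this property, and hence *a sample has at most two switches*.

The $N$ points are exchangeable and the box has volume $N$. Writing $\langle\cdot\rangle$ for the average over $G$, we get
$$
\begin{aligned}
2\,\mathrm{Prob}(V_\epsilon)&\ \ge\ N\,\mathrm{Prob}\bigl(V_\epsilon\text{ holds and the last point is a switch}\bigr)\\
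&\ =\ \bigl\langle\,\mathrm{vol}\{z:\ G+z\text{ satisfies }V_\epsilon\text{ and }z\text{ is a switch}\}\,\bigr\rangle .
\end{aligned}
\tag{6}
$$

We now bound this volume from below. Assume that $G$ is regular and that
$$\Gamma(G-a)>\epsilon\quad\text{for every }a\in G. \tag{7}$$
By a union bound, this has probability at least $1-\eta_N-Nq(\epsilon)$.

In each slice take a position $z^*$ from Lemma 2. Let $z$ be a position in that slice within distance $\epsilon/2$ of $z^*$. We discard the null set of pairs $(G,z)$ with ties. Each $E_c$ differs from its value at $z^*$ by at most $\epsilon/2$, so (a) holds. Condition (c) holds by Lemma 1.

Next we show that $z$ is a switch. Write $S_c=M+e$, where $e$ is the bond from $z$ to its partner $a$. Let $M_a$ be the ground state of $G-a$. The state $M_a+e$ has energy at least $\min_{c'}E_{c'}$, which is at least $E_c-\epsilon$. Hence the energy of $M$ exceeds that of $M_a$ by at most $\epsilon$.

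By (7), $M$ and $M_a$ must lie in the same sector. Then $M_a+e$ lies in sector $c$, and the minimality of $S_c$ forces $M=M_a$. Each $S_c$ is thus determined by its bond at $z$. The four states are different, so these four bonds are different, and $z$ is a switch.

The four bonds are shorter than $L/2$, so they lead to four different partners. Any two of the $S_c$ differ by a path $M_a\triangle M_{a'}$, closed into one loop by two bonds at $z$. Hence (b) holds too.

The set in (6) therefore contains, up to a null set, a three-dimensional ball of radius $\epsilon/2$ in every slice. Such a ball does not overlap itself, since $\epsilon\le L$. Integrating over the slices, the volume is at least $\frac\pi6\epsilon^3L^{d-3}$. Substituting in (6) proves (2), and (3) follows by letting $\epsilon\to0$. ∎

The argument applies to each regular $G$ satisfying (7) separately. The lower bound thus comes from typical samples with one point moved, and does not rely on exceptional choices of $G$.

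***Sizes and energies —*** A one-dimensional version of the same motion works in either box, and at all energies. Among the loops that can be flipped in the ground state and wind an odd number of times along the third axis, let $\gamma$ be the cheapest. Let $D$ be its excitation energy and $\ell$ its number of points. Averages are now over the whole sample.

**Theorem 2.** *In the periodic box and in the reflected box, for every $\epsilon\in(0,\infty]$,*
$$\bigl\langle\,\ell\;\mathbf 1_{\{D\le\epsilon\}}\bigr\rangle\ \ge\ L^{d-1}\,\bigl\langle\min(D,\epsilon)\bigr\rangle . \tag{8}$$
*In particular, $\langle D\rangle\le\langle\ell\rangle/L^{d-1}$.*

*Proof.* Put $f=\min(E_{01},E_{11})-\min(E_{00},E_{10})$. One of the two minima is attained by the ground state. The state attaining the other differs from it by disjoint loops of positive energy, at least one of which has odd winding along the third axis. Flipping that loop alone already changes the parity. The two states therefore differ exactly by $\gamma$, and $|f|=D$.

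Move $\tilde z$ a distance $t\in[0,L]$ along the third axis. The function $f(t)$ is 2-Lipschitz, and $f(L)=-f(0)$ by (4). Away from ties, $f'(t)=0$ unless $z\in\gamma$. Truncating $f$ to $[-\epsilon,\epsilon]$ and integrating its derivative gives, for almost every sample,
$$2\min(|f(0)|,\epsilon)\ \le\ 2\int_0^L\mathbf 1\{z\in\gamma\text{ and }D\le\epsilon\text{ at time }t\}\,dt .$$
At each $t$ the moved point is still uniform and independent of $G$. By exchangeability, the integrand has mean $\langle\ell\,\mathbf 1_{\{D\le\epsilon\}}\rangle/N$. Averaging gives (8). ∎

In three dimensions, $\langle D\rangle\le\langle\ell\rangle/N^{2/3}$. If winding loops have the mean size $O(N^{1/2})$ reported for the large loops in [3], their mean energy must vanish at least as fast as $N^{-1/6}$. Without any assumption on their size, $\ell\le N$ shows that a growth law $\langle D\rangle\ge c\langle\ell^{\,\theta}\rangle$ with fixed $c>0$ is impossible for $\theta>1/3$.

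***Mean field picture and energy landscapes —*** Theorem 1 establishes one feature of the mean field picture in a three-dimensional model. The zero-energy density of four mutually distant valleys stays bounded away from zero as the system grows. The dimension enters through a simple count. One point has three coordinates, a fourfold degeneracy imposes three conditions, and four is the number of states at which Lemma 3 bounds the branching.

Three limitations should be kept in mind.

First, (2) is informative only while $Nq(\epsilon)<1$. It refutes the scaling form (1), but we have not proved that $\mathrm{Prob}(D\le1)$ stays bounded away from zero. That would follow in the reflected box if, with probability bounded below, condition (7) held at a fixed $\epsilon$ for just the points within distance $\lambda+\epsilon$ of some $z^*$.

Second, Theorem 1 uses the reflection. In the periodic box the first factor can be dropped from the last component of the section in Lemma 2. The section then has no zero, and the parity argument gives nothing. Only Theorem 2 is proved for that box.

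Third, our results concern system-size loops. They leave open the decay exponent of the density of fixed-size loops, and whether the size of the large loops is exactly of order $N^{1/2}$.
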